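\documentclass[prl,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Bracketing the Exact Free-Energy Landscape of Quantum Ising Ferromagnets with a Size-Independent Number of Trotter Slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
History-dependent path-integral Monte Carlo reconstructs the free-energy landscape of a quantum system only at a finite imaginary-time step $\tau$. We prove that, for transverse-field Ising ferromagnets on any lattice of bounded coordination, this landscape yields upper and lower bounds for the exact quantum system. The bounds follow by extrapolating it to two sets of couplings, shifted by an explicit relative amount of order $\tau^2$. The shift does not depend on the system size, stays finite at zero temperature, and is valid at the critical point. It brackets the convex free-energy profile, all longitudinal correlation functions, interface free energies, the gap and the critical line. The order $\tau^2$ is optimal.
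\end{abstract}

\maketitle

Free energies are not among the averages that a Monte Carlo (MC) simulation delivers directly. History-dependent methods, such as Wang-Landau sampling \cite{WL} and metadynamics \cite{LP}, were devised to reach them. Crespo, Laio, Santoro and Tosatti \cite{CLST} carried this strategy over to path integrals. For the quantum Ising model they reconstructed the free energy $F(U,K,M)$ as a function of potential energy, kinetic energy and magnetization, and extrapolated a single run to nearby temperatures and fields. Their landscape, however, belongs to a classical model with a finite number $P$ of Trotter slices. What does it tell us about the quantum system?

Consider a general ferromagnet of $N$ spins,
\begin{equation}
\hat H=-\sum_{\langle ij\rangle}J_{ij}\hat\sigma^z_i\hat\sigma^z_j-\sum_i h_i\hat\sigma^z_i-\sum_i\Gamma_i\hat\sigma^x_i ,
\end{equation}
with $J_{ij},h_i\ge0$ and $\Gamma_i>0$, at temperature $T=1/\beta$. We regard a nonzero $h_i$ as a bond to a spin frozen at $+1$, and write $J_e$ for the strength of a bond $e$ of either kind. The Suzuki-Trotter decomposition \cite{Suzuki} with step $\tau=\beta/P$ gives classical spins $\sigma_{i,p}$, periodic in $p$, with weight proportional to
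\begin{equation}\label{weight}
\exp\Big[\tau\sum_{e,p}J_e\sigma_{e,p}+\sum_\ell\kappa_\ell\sigma_\ell\Big],\qquad \tanh\kappa_\ell=e^{-2\Gamma_i\tau}.
\end{equation}
Here $\sigma_{e,p}=\sigma_{i,p}\sigma_{j,p}$ for $e=ij$, and $\sigma_\ell=\sigma_{i,p}\sigma_{i,p+1}$ for a link $\ell$ in the time direction.

Perturbation theory gives a leading discretization error proportional to $\tau^2$ \cite{Fye}. This argument is uncontrolled at a phase transition, where in some models the step even changes the universality class \cite{Isakov}. Rigorous estimates ask $P$ to grow with the size. The commutator bounds of Childs {\it et al.} \cite{Childs}, which improve those of Bravyi \cite{Bravyi}, need $P$ at least linear in $N$. The recent bounds of Vuong \cite{Vuong}, valid for couplings of either sign, need $P\sim N$ for the partition function and $P\sim N^{3/2}$ for an additive error in general observables. Size-independent bounds for local observables are known in real time \cite{BL}, where a light cone is available. Series expansions \cite{TWA} and continuous-time algorithms \cite{RK} avoid the step, but they do not control the landscape of Ref.~\cite{CLST}, nor the many other calculations built on Eq.~(\ref{weight}).

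We show here that the whole Trotter error is dominated by a small change of the couplings, uniformly in $N$. Let $b=\max_i\sum_{e\ni i}J_e$ and $\Gamma=\max_i\Gamma_i$, and let $z\ge2$ bound the number of bonds at a site. Define
\begin{equation}\label{eps}
\Omega=b+z(2\Gamma+T),\qquad \epsilon=(\tau\Omega)^2 .
\end{equation}
A subscript $Q$ denotes the exact quantum system. A subscript $s$ denotes the $P$-slice model with couplings
\begin{equation}\label{shift}
J_e\to e^{s}J_e,\qquad \Gamma_i\to e^{-s}\Gamma_i .
\end{equation}
We consider two kinds of quantity. The first is $\langle\sigma_A\rangle$, with $\sigma_A$ the product of the spins at any set $A$ of $n$ points $(i,p)$. Its quantum counterpart is the time-ordered correlation of the operators $\hat\sigma^z_i(p\tau)$. The second is $\Sigma=\ln(Z/Z')$, where $Z'$ is the partition function with the signs of an arbitrary set of bonds reversed. For an antiperiodic seam, $T\Sigma$ is the interface free energy. Our result is that, {\it whenever $\tau\Omega\le1/3$,}
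\begin{gather}
e^{-n\epsilon}\langle\sigma_A\rangle_{-\epsilon}\le\langle\sigma_A\rangle_Q\le e^{n\epsilon}\langle\sigma_A\rangle_{+\epsilon},\label{main1}\\
\Sigma_{-\epsilon}\le\Sigma_Q\le\Sigma_{+\epsilon}.\label{main2}
\end{gather}
Thus $P\ge\beta\Omega/\sqrt\delta$ slices achieve a tolerance $\delta\le1/9$ on the couplings, for every size and at any distance from criticality. We know of no earlier bound of this kind.

Trading a perturbation for a shift of parameters through a differential inequality is an idea from percolation theory \cite{AG}. We combine it with an inequality of Lebowitz \cite{Lebowitz} and an exact identity for the effect of halving the step. We also use the Griffiths inequalities \cite{GKS}, which state that $\langle\sigma_C\rangle\ge0$ and $\langle\sigma_C\sigma_D\rangle\ge\langle\sigma_C\rangle\langle\sigma_D\rangle$ in any ferromagnet. They imply
\begin{equation}\label{ratio}
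\langle\sigma_D\rangle\le\frac{\langle\sigma_C\sigma_D\rangle}{\langle\sigma_C\rangle}\le\frac1{\langle\sigma_D\rangle}
\end{equation}
whenever the denominators are nonzero.

The first step of the proof is to interpolate between the time steps $a$ and $2a$, where $a=\tau/2^k$ and $k\ge1$. Take the model with step $a$, and replace the prefactor of the spatial bonds in slice $p$ by
\begin{equation}
\lambda_p=a\,[1+(-1)^p\theta],\qquad 0\le\theta\le1 .
\end{equation}
At $\theta=1$ the odd slices carry no spatial bonds. Summing them out multiplies the values of $\tanh\kappa_\ell$ in pairs, which gives exactly the model with step $2a$. All points of $A$ lie on even slices. In what follows $J_e$ and $\Gamma_i$ include a shift (\ref{shift}) with $|s|\le\epsilon\le1/9$, while $\Omega$ keeps its unshifted value. Note that $a\Omega\le1/6$ and that $2\Gamma+T\le e^{1/9}\Omega/2$. Hence
\begin{equation}\label{xbound}
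x_i\equiv2\Gamma_ia\le0.56\,a\Omega<0.094 .
\end{equation}

Let $g(\theta,s)$ stand for $\langle\sigma_A\rangle$ or for $\Sigma$; in the second case $A$ is empty and $n=0$. For a product $\sigma_B$ of bond and link variables define, respectively,
\begin{equation}
d(\sigma_B)=\langle\sigma_A\sigma_B\rangle-\langle\sigma_A\rangle\langle\sigma_B\rangle
\quad\text{or}\quad
d(\sigma_B)=\langle\sigma_B\rangle-\eta_B\langle\sigma_B\rangle' ,
\end{equation}
and extend $d$ linearly. The prime denotes the model with reversed bonds, and $\eta_B$ is the product of a sign $-1$ for each reversed factor in $\sigma_B$. In both cases
\begin{equation}\label{ds}
\partial_sg=\sum_{e,p}\lambda_pJ_e\,d(\sigma_{e,p})+\sum_\ell\frac{x_i}{2\sinh x_i}\,d(\sigma_\ell),
\end{equation}
and $\partial_\theta g=d(S)$, with $S=a\sum_{e,p}(-1)^pJ_e\sigma_{e,p}$.

The second order in $a$ comes from rewriting $S$. Put $c_i=1/\cosh x_i$ and, at each point $(i,p)$, define
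\begin{equation}
u=\sum_{e\ni i}J_e\sigma_{e,p},\qquad
\tilde u=\sum_{e=ij}\frac{2c_j}{c_i+c_j}J_e\sigma_{e,p},\qquad
v=\frac{c_i}{2}(\sigma_{\ell_+}+\sigma_{\ell_-}),
\end{equation}
where $\ell_\pm$ are the two links at that point. The frozen spin has $c=v=1$. Then
\begin{equation}\label{S}
S=\frac a2\sum_{i,p}(-1)^p\,\tilde u\,(1-v).
\end{equation}
Indeed, the two ends of a bond $e=ij$ together contribute to $\tilde u(1-v)$ the amount
\[
2J_e\sigma_{e,p}-\frac{J_ec_ic_j}{c_i+c_j}\big[\sigma_{j,p}(\sigma_{i,p+1}+\sigma_{i,p-1})+\sigma_{i,p}(\sigma_{j,p+1}+\sigma_{j,p-1})\big].
\]
The bracket drops out of the alternating sum, because each product occurs twice with opposite signs.

Next we use a heat-bath identity of Callen's type \cite{Callen}. With all other spins fixed, the weight of $\sigma_{i,p}$ is proportional to $(1+v)(1+\tanh\lambda_pu)$. Moreover $u$, $\tilde u$ and $v$ all change sign when this spin is flipped. The variable
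\begin{equation}
Y_{i,p}=\tilde u\,(1-\tanh\lambda_pu)(1-v)
\end{equation}
therefore has zero conditional mean, since its product with the weight is odd. The same holds in the primed model, with the signs $\eta$ inserted. Equation (\ref{S}) now gives
\begin{gather}
\partial_\theta g=d(R)+\frac a2\sum_{(i,p)\in A}(-1)^p\langle\sigma_AY_{i,p}\rangle,\label{dtheta}\\
R=\frac a2\sum_{i,p}(-1)^p\,\tilde u\tanh(\lambda_pu)\,(1-v).
\end{gather}
The operator $R$ is an exact discrete counterpart of the Takahashi-Imada correction \cite{TI}. It is explicitly of order $a^2$ per point, but it contains multispin couplings of both signs.

The second step is to compare these couplings with those in Eq.~(\ref{ds}). For any $\sigma_B$ and any single bond or link $f$, we have $d(\sigma_B)\ge0$ and
\begin{equation}\label{leb}
\big|\langle\sigma_B\rangle\,d(\sigma_B\sigma_f)-\langle\sigma_B\sigma_f\rangle\,d(\sigma_B)\big|\le d(\sigma_f).
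\end{equation}
This is Lebowitz's inequality \cite{Lebowitz}, in its finite and its infinitesimal form. We recall the proof by duplicated variables \cite{Ginibre}. Let $\sigma'$ be an independent copy of the system, primed in the case of $\Sigma$, and set $t_B=\eta_B\sigma_B\sigma'_B$. Given all the products $\sigma_{i,p}\sigma'_{i,p}$, the spins $\sigma$ form a ferromagnet, with each coupling multiplied by $1+t_f\ge0$. Hence $E[\sigma_C\,\phi]\ge0$ for every nonnegative function $\phi$ of these products.

Let $G=\sigma_A(1-t_A)/2$ in the first case and $G=1$ in the second. Expanding the products gives
\begin{gather*}
d(\sigma_B)=E[G\,\sigma_B(1-t_B)],\\
\langle\sigma_B\rangle d(\sigma_B\sigma_f)-\langle\sigma_B\sigma_f\rangle d(\sigma_B)=E[G\,\sigma_f(1-t_f)\,t_B].
\end{gather*}
The first line is nonnegative. Equation (\ref{leb}) follows from $E[G\sigma_f(1-t_f)(1\pm t_B)]\ge0$.

Now let $\sigma_B=\sigma_{e_1}\cdots\sigma_{e_m}$ be a product of bonds at $(i,p)$, with repetitions allowed, and write $\gamma_l=\langle\sigma_{e_l}\rangle$. Equations (\ref{leb}) and (\ref{ratio}) give
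\[
d(\sigma_B\sigma_f)\le \frac{d(\sigma_B)}{\langle\sigma_f\rangle}+\frac{d(\sigma_f)}{\langle\sigma_B\rangle}.
\]
Since $\langle\sigma_B\rangle\ge\prod_l\gamma_l$, induction on $m$ yields
\begin{equation}\label{word}
d(\sigma_B)\le\sum_{r=1}^m d(\sigma_{e_r})\prod_{l\ne r}\gamma_l^{-1}.
\end{equation}
For a link $\ell$ at site $i$ we have $\langle\sigma_\ell\rangle\ge e^{-x_i}$. By Eq.~(\ref{ratio}), multiplication by $\sigma_\ell$ thus changes any correlation by a relative amount of at most $e^{x_i}-1$. Write $1-v=1-c_i+\frac{c_i}2\sum_\pm(1-\sigma_{\ell_\pm})$ and apply Eq.~(\ref{leb}) with $f=\ell_\pm$. We obtain
\begin{gather}
|d(\sigma_B(1-v))|\le q\,d(\sigma_B)+\frac{d(\sigma_{\ell_+})+d(\sigma_{\ell_-})}2\prod_l\gamma_l^{-1},\label{kink}\\
|\langle\sigma_A\sigma_B(1-v)\rangle|\le q\,\langle\sigma_A\rangle\prod_l\gamma_l^{-1},\label{source}
\end{gather}
where the second line uses only the Griffiths inequalities, and
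\[
q=\max_i\,[1-c_i+c_i(e^{x_i}-1)]\le1.1\max_ix_i\le0.62\,a\Omega .
\]

The third step is a lower bound on the denominators $\gamma_l$. With $w=2\Gamma+T$, we claim that in every slice
\begin{equation}\label{bond}
\langle\sigma_{e,p}\rangle\ge(1-2aw)\frac{J_e}{J_e+w}.
\end{equation}
The random-cluster comparison inequality \cite{Grimmett} states that the correlation of two spins in a ferromagnet is at least their connection probability in independent percolation, where a coupling $\kappa$ is open with probability $\tanh\kappa$. Keep only the ladder formed by the two time lines of $e$. Its rung in slice $p'$ is open with probability at least $1-e^{-\lambda_{p'}J_e}$. Both lines are intact over a time $r$ with probability at least $e^{-4\Gamma r}$.

Split the rung in slice $p$ into two independent halves, one for each direction of time. Since $\lambda_{p'}+\lambda_{p'+1}=2a$, the rungs within a time $r<\beta/2$ in one direction have total $\lambda$ at least $r-a$. The first open rung is therefore stochastically no farther than $a$ plus an exponential time of rate $J_e$. So the two spins are connected in that direction with probability
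\[
y\ge e^{-4\Gamma a}\int_0^{\beta/2-a}J_e\,e^{-(J_e+4\Gamma)r}\,dr\ge(1-2aw)\frac{J_e}{J_e+2w},
\]
where we used $1-e^{-X}\ge X/(1+X)$. The two directions are independent, and $1-(1-y)^2\ge2y/(1+y)$. This proves Eq.~(\ref{bond}). Summing it at a site gives
\begin{equation}\label{W}
\sum_{e\ni i}\frac{J_e}{\langle\sigma_{e,p}\rangle}\le\frac{e^{1/9}\,\Omega}{1-e^{1/9}/6}\le W\equiv1.4\,\Omega .
\end{equation}

The last step is to sum these estimates. Expand $\tilde u\tanh(\lambda_pu)$ in products of bonds. The Taylor coefficients of $\tanh$ have the same moduli as those of $\tan$. The factors $2c_j/(c_i+c_j)$ are at most $\nu=1.003$, and $\lambda_pW\le0.47$, so the series converge absolutely. Put $\psi_p(W)=\nu W\tan(\lambda_pW)$ and $D_{i,p}=\sum_{e\ni i}J_e\,d(\sigma_{e,p})$. Equations (\ref{word}), (\ref{kink}) and (\ref{W}) give
\begin{equation}
\big|d\big(\tilde u\tanh(\lambda_pu)(1-v)\big)\big|\le q\,\psi_p'(W)\,D_{i,p}+\psi_p(W)\frac{d(\sigma_{\ell_+})+d(\sigma_{\ell_-})}2 .
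\end{equation}
In the stated range $\psi_p\le1.09\,\lambda_pW^2$ and $\psi_p'\le2.4\,\lambda_pW$. Each bond has at most two ends, and each link joins an even slice to an odd one. Therefore
\[
|d(R)|\le a^2\Omega^2\Big[2.1\sum_{e,p}\lambda_pJ_e\,d(\sigma_{e,p})+1.07\sum_\ell d(\sigma_\ell)\Big].
\]
Likewise, Eq.~(\ref{source}) bounds each of the $n$ remaining terms in Eq.~(\ref{dtheta}) by
\[
\frac a2\,q\,\nu W\,[1+\tan(\lambda_pW)]\,g\le0.7\,a^2\Omega^2g .
\]
The coefficient of $d(\sigma_\ell)$ in Eq.~(\ref{ds}) exceeds $0.499$, by Eq.~(\ref{xbound}). We arrive at
\begin{equation}\label{pdi}
|\partial_\theta\hat g|\le\mu_a\,\partial_s\hat g,\qquad \hat g=e^{ns}g,\qquad \mu_a=3a^2\Omega^2 .
\end{equation}

Thus $\hat g(\theta,s+\mu_a\theta)$ is nondecreasing in $\theta$, and $\hat g(\theta,s-\mu_a\theta)$ is nonincreasing. In other words, each of the two models with steps $a$ and $2a$ is dominated by the other after a shift $\mu_a$. We chain these comparisons for $a=\tau/2,\tau/4,\dots$. The shifts add up to
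\[
3\tau^2\Omega^2\sum_{k\ge1}4^{-k}=\epsilon ,
\]
so $s$ never leaves the allowed range. At fixed $N$ and $\beta$, Trotter's formula identifies the limit $a\to0$ with the quantum system. This proves Eqs.~(\ref{main1}) and (\ref{main2}). It also proves their converse, in which the unshifted $P$-slice model lies between two shifted quantum systems.

The same calculation bounds the errors at unshifted couplings. We have $\partial_\theta\ln Z=\langle R\rangle$, with $1-v\ge0$ and $\langle1-v\rangle\le1-c_ie^{-x_i}\le2\Gamma a$. Hence $|\partial_\theta\ln Z|\le\nu\beta N\Gamma b^2a^2$. Summing over $a$, the total free energies satisfy
\begin{equation}\label{free}
|F_{s=0}-F_Q|\le\tfrac12N\Gamma b^2\tau^2 .
\end{equation}
For a nonvanishing correlation, Eq.~(\ref{ratio}) gives $d(\sigma_f)/g\le\langle\sigma_f\rangle^{-1}-\langle\sigma_f\rangle$. By Eqs.~(\ref{ds}) and (\ref{W}), $\partial_s\ln g\le\beta N(W+2\Gamma)\le2\beta N\Omega$ for every $a$, and so also in the quantum limit. The converse bracket then gives
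\begin{equation}\label{rel}
\Big|\ln\frac{\langle\sigma_A\rangle_{s=0}}{\langle\sigma_A\rangle_Q}\Big|\le(n+2\beta N\Omega)\,\tau^2\Omega^2 .
\end{equation}
For these ferromagnets, $P\sim\sqrt N$ thus suffices for a fixed {\it relative} error in the partition function and in any correlation with $n=O(N)$, however small its value. This improves on the requirements $P\sim N$ and $P\sim N^{3/2}$ quoted above.

We now return to the history-dependent scheme, with uniform $J$, $h$ and $\Gamma$. Its action is $N(JU+J^\perp K-hM)$ up to a constant, with $J^\perp(\Gamma)=\kappa_\ell/\tau$. Both bounding models belong to this family. By the extrapolation formulas of Ref.~\cite{CLST}, their landscapes are, up to constants,
\begin{equation}\label{extrap}
F_s(U,K,M)=F_0(U,K,M)+N\big\{(e^s-1)(JU-hM)+[J^\perp(e^{-s}\Gamma)-J^\perp(\Gamma)]K\big\}
\end{equation}
at $s=\pm\epsilon$. One run at one value of $P$ supplies both, provided the filled region covers their typical values of $(U,K,M)$.

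To bound the magnetization profile, define
\[
\Phi(h)=\frac1{\beta N}\ln\frac{Z(h)}{Z(0)},\qquad I(M)=\sup_h\,[hM-\Phi(h)] .
\]
For large $N$, $I(M)$ is the convex envelope of the zero-field profile $[F(M)-F_{\min}]/N$. In $\Phi_s$ and $I_s$ we shift only $J$ and $\Gamma$. Evaluate $\Omega$ at a field $h_0>0$, so that it also serves for all smaller fields. Since $\Phi'$ is the magnetization, we can integrate Eq.~(\ref{main1}) with $n=1$:
\begin{equation}\label{Phi}
\Phi_{-\epsilon}(e^{-\epsilon}h)\le\Phi_Q(h)\le\Phi_{+\epsilon}(e^{\epsilon}h),\qquad0\le h\le h_0 .
\end{equation}
For $0\le M\le\Phi_Q'(h_0)$, the functions $hM-\Phi_Q(h)$ and $hM-\Phi_{+\epsilon}(e^\epsilon h)$ both attain their maxima in $[0,h_0]$, again by Eq.~(\ref{main1}). Consequently
\begin{equation}\label{profile}
I_{+\epsilon}(e^{-\epsilon}M)\le I_Q(M)\le I_{-\epsilon}(e^{\epsilon}M).
\end{equation}
The spontaneous magnetization is bracketed in the same way. The interface tension, which governs the barrier inside the coexistence region, is bracketed by Eq.~(\ref{main2}).

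Because $\epsilon$ does not involve $N$, all these bounds survive the thermodynamic limit. At $h=0$, Eq.~(\ref{main1}) with $n=2$ gives $\xi_{-\epsilon}\le\xi_Q\le\xi_{+\epsilon}$ for the correlation length. It also shows that long-range order in the model $-\epsilon$ implies order in the quantum system, which in turn implies order in the model $+\epsilon$. At fixed $P$ the product $\tau\Omega$ decreases with $T$, and a larger shift is always allowed. We may therefore fix $\epsilon$ at some admissible temperature $T_0$. Defining $T_c$ as the supremum of the ordered temperatures, we obtain
\begin{equation}\label{Tc}
T_{c,-\epsilon}\le T_{c,Q}\le T_{c,+\epsilon}
\end{equation}
whenever $T_{c,-\epsilon}>T_0$.

Taking $\beta\to\infty$ at fixed $\tau$ leaves $\Omega=b+2z\Gamma$ finite, so the quantum critical point is also located to within a shift of order $\tau^2$. In this limit the decay rate $\Delta$ of the zero-field autocorrelation function obeys $\Delta_{+\epsilon}\le\Delta_Q\le\Delta_{-\epsilon}$. For a finite ordered sample $\Delta$ is the tunnel splitting, which is thus bracketed even though it is exponentially small.

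As an illustration, take the square lattice at $h=0$, $\Gamma=2J$ and $T=1.8J$, with $P=100$; these values all occur in Ref.~\cite{CLST}. Equation (\ref{eps}) gives $\Omega=27.2J$ and $\epsilon<0.023$, for a lattice of any size. Equation (\ref{free}) bounds the error of the free energy by $5\times10^{-4}J$ per spin.

The constants are conservative, but the exponent cannot be improved. For the chain at $T=h=0$ and $\Gamma>J$, the exact solution of the anisotropic two-dimensional Ising model \cite{Baxter} gives
\begin{equation}
\xi_s^{-1}=\ln\frac{\tanh(e^{-s}\Gamma\tau)}{\tanh(e^{s}J\tau)}
=\xi_Q^{-1}-2s-\frac{\Gamma^2-J^2}{3}\tau^2+O(\tau^4,s\tau^2).
\end{equation}
The inequality $\xi_{-\epsilon}\le\xi_Q$ then requires $\epsilon\ge(\Gamma^2-J^2)\tau^2/6$ to leading order.

In conclusion, the extrapolation that carries a path-integral landscape to nearby couplings also yields two-sided bounds on the continuous-time quantum system. The number of slices needed is independent of the size, the bounds hold through the phase transition, and their order in $\tau$ is optimal. The results are analytical, and no simulation is reported. They control the discretization error only, and say nothing about the sampling or finite-size errors of a particular run. They do not cover the position of the specific-heat peak, frustrated couplings, or off-lattice systems, for which the correlation inequalities used here would need a substitute.

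\end{document}
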